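\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\gr}{\mathop{\rm gr}\nolimits}
\newcommand{\ch}{\mathop{\rm ch}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Regular no-go cases for reduction operators\\ of evolution equations\par}

{\vspace{5mm}\par\noindent\small
We classify the analytic $(1{+}1)$-dimensional evolution equations of arbitrary order $r\geqslant2$ whose regular reduction operators (nonclassical symmetries) depend on arbitrarily many parameters.
Up to local point transformations there are four classes.
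Three of them contain an arbitrary function of three variables and are characterized by an intransitive Lie symmetry algebra of dimension~$r$.
The fourth consists of the Burgers equations with a forcing term.
For any other equation, a family of regular reduction operators has at most $4r^3+2r^2$ essential parameters.
In particular, regular no-go cases occur in every order, and linearizability is not what causes them.
\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The nonclassical method of Bluman and Cole~\cite{BC} searches for vector fields $Q=\tau\p_t+\xi\p_x+\eta\p_u$ whose ansatzes reduce a given partial differential equation to an ordinary one.
These fields are known as nonclassical or conditional symmetries; following~\cite{KP}, we call them reduction operators.
Their determining equations are nonlinear.
Often these can still be integrated, and the answer involves finitely many constants, see, e.g.,~\cite{CM}.
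Sometimes, however, integrating them amounts to solving the original equation, and one then speaks of a no-go case.
Deciding in advance which situation occurs is a basic problem of the method.

For $(1{+}1)$-dimensional evolution equations, the singular operators, those with $\tau=0$, always form a no-go case~\cite{FSSP,ZL}.
This was explained in~\cite{KP} by the drop in the order of the reduced equation, and the explanation was carried over to any number of variables by Boyko, Kunzinger and Popovych~\cite{BKP}.
It does not apply to the regular operators, those with $\tau\ne0$.
Regular no-go cases were found for the heat equation~\cite{Webb,FSSP}, for all linear second-order evolution equations~\cite{P} and for the Burgers equation~\cite{M,AH,PP}.
An extension to other equations linearized by the Hopf--Cole transformation was anticipated in~\cite{PP}.
In~\cite{KP} such results are expected only for linear and linearizable equations.
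The last remark of \cite[Section~9]{BKP} tentatively attributes them to a combination of the evolution form, the second order and linearizability.
We know of no earlier classification of the regular no-go cases, nor of a general finiteness theorem outside them.

In the present paper we obtain both, for evolution equations of any order and with any nonlinearity.
The main result, Theorem~\ref{Main}, is stated in Section~\ref{SecDef}, where we also construct the no-go families.
It shows that the mechanism differs from the expected one.
Apart from the forced Burgers equations, a regular no-go case is always produced by a Lie symmetry algebra with one-dimensional orbits whose dimension equals the order of the equation.
The Schwarzian Korteweg--de Vries equation is an example.
On the other hand, the higher equations of the Burgers hierarchy have no regular no-go case, although they are linearizable.

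The rest of the paper proves that the list is complete.
In Section~\ref{SecLin} we linearize the determining equations along a large family of operators and equip the resulting differential module with a degree function.
This is an elementary substitute for high-frequency asymptotics.
Its construction resembles the lattice criterion for regular singularities~\cite{GL}, and the first conditions it yields are analogous to the first canonical densities of the symmetry approach~\cite{MSS}.
The only deep external result used is Gabber's theorem~\cite{G}.
Section~\ref{SecOne} gives normal forms for operators whose variations are governed by a single function of $(t,x)$, and Section~\ref{SecHigh} shows that this is always the case in orders greater than two.
Fully nonlinear equations are treated in Section~\ref{SecNonlin} and quasi-linear ones in Section~\ref{SecQuasi}.
The results are local and concern analytic scalar equations in one space variable. We do not claim that the bound $4r^3+2r^2$ is optimal.

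\section{Reduction operators of evolution equations}\label{SecDef}

All functions are real analytic, and all statements are local.
We write $u_k=\p^ku/\p x^k$, $u_0=u$, $p=u_1$ and $q=u_t$.
An evolution equation $u_t=H(t,x,u_0,\dots,u_r)$ with $r\geqslant2$ and $H_{u_r}\ne0$ will be used in the form
\[
\mathcal L\colon\quad u_r=F(t,x,u_0,\dots,u_{r-1},q),\qquad F_q\ne0.
\]
It is \emph{quasi-linear} if $F_q$ does not depend on~$q$.
Two equations are \emph{equivalent} if they are related by a point transformation $\tilde t=\pm t$, $\tilde x=X(t,x,u)$, $\tilde u=U(t,x,u)$.
Such transformations preserve quasi-linearity and map regular reduction operators to regular ones.

After scaling, a regular operator has the form $Q=\p_t+\xi\p_x+\eta\p_u$, where $\xi$ and~$\eta$ depend on $(t,x,u)$. We put
\[
\theta=\eta-\xi p,\qquad f=F|_{q=\theta},\qquad a=F_q|_{q=\theta},\qquad b=F_{u_{r-1}}|_{q=\theta}.
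\]
The $Q$-invariant solutions of~$\mathcal L$ are the solutions of the system $u_t=\theta$, $u_r=f$.
Let $f_k=\p f/\p u_k$ and $f_{jk}=\p^2f/\p u_j\p u_k$, and let $D$ be the total derivative~$D_x$ with $u_r$ replaced by~$f$.
A vector field $v=\dot\xi\p_x+\dot\eta\p_u$ with coefficients depending on $(t,x,u)$ has the characteristic $\ch v=\vartheta=\dot\eta-\dot\xi p$ and the prolongation coefficients $v^k=D_x^k\vartheta+\dot\xi u_{k+1}$.
Vector fields act on differential functions through their prolongations. Define
\[
\ell\vartheta:=D^r\vartheta-\sum_{k<r}f_kD^k\vartheta=v^r|_{u_r=f}-v(f).
\]
The conditional invariance criterion~\cite{ZTP,KP} states that $Q$ is a reduction operator if and only if its prolongation is tangent to the manifold $u_r=f$, i.e.,
\begin{equation}\label{DE}
\ell\theta=f_t
\end{equation}
identically in $t,x,u_0,\dots,u_{r-1}$.
This is also the compatibility condition of the system $u_t=\theta$, $u_r=f$.
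For $Q=\p_t$ it reads $f_t=0$.

\begin{definition}
An \emph{$N$-parameter family} of regular reduction operators is a family of solutions~$Q$ of~\eqref{DE} that depends analytically on $\varepsilon=(\varepsilon_1,\dots,\varepsilon_N)$ and for which the vector fields $\p Q/\p\varepsilon_i$ are linearly independent over~$\mathbb R$ for each~$\varepsilon$.
The equation~$\mathcal L$ has a \emph{regular no-go case} if it admits such a family for every~$N$. The domain may depend on~$N$.
\end{definition}

The definition covers all the known cases, since there the operators are parameterized by arbitrary solutions of~$\mathcal L$.
Let $S(u)=u_3/u_1-\frac32(u_2/u_1)^2$ denote the Schwarzian derivative.

\begin{theorem}\label{Main}
For an evolution equation~$\mathcal L$ of order $r\geqslant2$, the following statements are equivalent.

1) $\mathcal L$ has a regular no-go case.

2) $\mathcal L$ admits an $N$-parameter family of regular reduction operators with $N>4r^3+2r^2$.

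3) Near some point of its manifold in the jet space, $\mathcal L$ is equivalent to one of the equations
\begin{align}
&u_t=\Phi(t,x,Lu),\qquad L=\p_x^r+l_{r-1}(x)\p_x^{r-1}+\dots+l_0(x),\tag{I}\label{I}\\
&u_t=u_x\Phi(t,x,u_{xx}/u_x)\qquad(r=2),\tag{II}\label{II}\\
&u_t=u_x\Phi(t,x,S(u))\qquad(r=3),\tag{III}\label{III}\\
&u_t=u_{xx}+2uu_x+h(t,x)\qquad(r=2).\tag{IV}\label{IV}
\end{align}
Here $l_k$ and $h$ are arbitrary, and so is~$\Phi$, provided that its derivative with respect to the last argument is nonzero.
\end{theorem}

\begin{remark}
The classes \eqref{I}, \eqref{II} and~\eqref{III} consist exactly of the $r$th order evolution equations invariant under the $r$-dimensional algebras
\[
\langle\phi_1(x)\p_u,\dots,\phi_r(x)\p_u\rangle,\qquad\langle\p_u,u\p_u\rangle,\qquad\langle\p_u,u\p_u,u^2\p_u\rangle,
\]
respectively, where the $\phi_i$ form a basis of $\ker L$.
These are intransitive algebras from Lie's list~\cite{O}.
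Passing to their differential invariants is a standard source of differential substitutions~\cite{S}.
\end{remark}

Statement~1 trivially implies statement~2. The next proposition shows that statement~3 implies statement~1.
It also shows that these are no-go cases in the traditional sense.

\begin{proposition}\label{Exist}
Each of the equations \eqref{I}--\eqref{IV} has a regular no-go case near any point.
For \eqref{I}--\eqref{III}, the operators constructed below correspond bijectively to the local orbits of solutions under the above algebras.
For~\eqref{IV} they correspond bijectively to the three-dimensional spaces of solutions, with nonzero Wronskian, of an associated linear equation.
\end{proposition}

\begin{proof}
Let $w$ be a solution of~\eqref{I} and put $Q^w=\p_t+w_t\p_u$.
The ansatz $u=w+\varphi(x)$ reduces~\eqref{I} to $L\varphi=0$.
For a solution~$w$ of \eqref{II} or~\eqref{III} put $Q^w=\p_t-(w_t/w_x)\p_x$.
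The ansatz $u=\varphi(w)$ leaves $u_t/u_x$ unchanged and adds $w_x\varphi''/\varphi'$ to $w_{xx}/w_x$ and $w_x^2S(\varphi)$ to~$S(w)$.
Hence it reduces the equation to $\varphi''=0$ or to $S(\varphi)=0$.
In each case the $Q^w$-invariant solutions near~$w$ form the orbit of~$w$.

By the Cauchy--Kovalevskaya theorem we can prescribe $w,\dots,\p_x^{r-1}w$ on a line $x=x_0$.
Add $\sum_{i=1}^N\varepsilon_i(t-t_0)^i$ to the first datum and keep the others fixed.
This gives an $N$-parameter family, as is seen by restricting $Q^w$ to $x=x_0$.

For~\eqref{IV} we use the construction known for $h=0$~\cite{M,AH,PP}.
The substitution $u=w_x/w$ maps solutions of $w_t=w_{xx}+Ww$, where $W_x=h$, to solutions of~\eqref{IV}.
Three solutions $w^1,w^2,w^3$ with nonzero Wronskian determine an equation $w_{xxx}+c_2w_{xx}+c_1w_x+c_0w=0$ with $c_i=c_i(t,x)$.
For $w$ in their span, $u=w_x/w$ is invariant under
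\[
Q=\p_t+(u+c_2)\p_x-(u^3+c_2u^2+c_1u+c_0-h)\p_u.
\]
The values of $(u,p)$ on these solutions are arbitrary at any point, so \eqref{DE} holds.
A solution~$w$ of the linear evolution equation that also satisfies the third-order equation is a combination of the~$w^j$ with coefficients depending on~$t$, and these coefficients are necessarily constant.
Thus $Q$ determines the span.
For the same reason, replacing $w^3$ by $w^3+\sum\varepsilon_iz^i$, with solutions $z^i$ linearly independent modulo the span, gives an $N$-parameter family.
\end{proof}

\section{Linearized determining equations}\label{SecLin}

It remains to derive statement~3 from statement~2.
From now on we fix a family with $N>4r^3+2r^2$ and assume $F_q>0$, reversing time if necessary.
We work with a member~$Q$ of the family near a base point of the jet space.
Both are chosen generic: each of the finitely many functions built below from $F$ and the family either vanishes identically or is nonzero there.

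A dot denotes differentiation with respect to a parameter, so that $v=\dot Q$, $\vartheta=\dot\theta$ and $\dot f=a\vartheta$.
The coefficient of~$u_r$ in the $r$th prolongation coefficient of~$Q$ is $\theta_u-rD\xi$, and $Q\vartheta-\theta_u\vartheta=\ch[Q,v]$.
Therefore differentiation of~\eqref{DE} gives
\begin{equation}\label{LE}
\ell\vartheta=a\ch[Q,v]+(Qa+raD\xi)\vartheta .
\end{equation}

Let $K$ be the field of meromorphic germs in $(t,x,u)$ at the base point.
We filter the ring $A=K[\p_t,\p_x,\p_u]$ by giving the three derivations the weights $r,1,1$.
A \emph{relation} is a linear differential equation for $(\dot\xi,\dot\eta)$ over~$K$, of weight at most~$2r$, that is satisfied by all the fields $\p Q/\p\varepsilon_i$.
Let $M$ be the left $A$-module with generators $\dot\xi$ and~$\dot\eta$ subject to all relations, and let $M_n$ be its filtration by weight.
This construction does not depend on the choice of the coordinates $x$ and~$u$.

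An expression containing $u_1,\dots,u_{r-1}$ is regarded as a family of elements of~$M$, indexed by constant values of these variables.
If all its values lie in a $K$-subspace, so do those of its derivatives with respect to $u_1,\dots,u_{r-1}$.
In this sense \eqref{LE} holds in~$M$. Its principal part is
\begin{equation}\label{PP}
(\p_x+p\p_u)^r\vartheta-a\vartheta_t\in M_{r-1}.
\end{equation}
In particular, $M_n$ is spanned by the derivatives of $\dot\xi$ and~$\dot\eta$ with respect to $x$ and~$u$ of order at most~$n$.

\begin{lemma}\label{Inf}
The module~$M$ is infinite-dimensional over~$K$.
\end{lemma}

\begin{proof}
Evaluation on the fields $\p Q/\p\varepsilon_i$ maps $M$ onto~$K^N$.
Indeed, the image is stable under differentiation and hence is spanned by constant vectors; if it were proper, the fields would be linearly dependent.
So it suffices to show that $\dim M<\infty$ implies $\dim M\leqslant4r^3+2r^2$.

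Divide~\eqref{PP} by~$a$ and fix $u_2,\dots,u_{r-1}$.
Since $\vartheta_t$ is affine in~$p$, it can be eliminated between any three values of~$p$.
In the coordinates $x$ and $y=u+cx$, with $c$ constant, the resulting relations can be solved for $\p_y^r\dot\xi$ and $\p_y^r\dot\eta$
unless $(c+p)^r(\eta_0-p\xi_0)/a$ is affine in~$p$ for some nonzero $(\xi_0,\eta_0)\in K^2$.
In that event $a$ is a rational function of~$p$ with a zero at $p=-c$, which can happen for only finitely many~$c$.
We take any other value of~$c$.

Let $P$ be the free $K[\p_x]$-module on the $2r$ symbols $\p_y^j\dot\xi$, $\p_y^j\dot\eta$, $j<r$, filtered by total order.
The solved relations and~\eqref{PP} define actions of $\p_y$ and~$\p_t$ on~$P$.
They obey the Leibniz rule, commute with~$\p_x$ and raise the order by at most $1$ and~$r$, respectively.
Let $R_0$ be the submodule generated by the relations and by the values of $[\p_t,\p_y]$ on the $2r$ symbols; all these elements have order at most~$2r$.
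Put $R_{j+1}=R_j+\p_yR_j+\p_tR_j$ and $R=\bigcup R_j$. Then $M=P/R$.

Ranks are taken over the skew field of fractions of~$K[\p_x]$.
If $R_j$ and $R_{j+1}$ have the same rank, the span of~$R_j$ over this skew field is stable under $\p_y$ and~$\p_t$, so $R$ has that rank too.
If $\dim M<\infty$, then $R$ has rank~$2r$. Hence $R_0\ne0$, and $R_{2r-1}$ already has rank~$2r$.
Thus $R$ contains $2r$ independent elements of order at most $n=2r+(2r-1)r$.
The elements of~$P$ of order at most~$k$ form a space of dimension at most $2r(k+1)$, and those lying in~$R$ form a space of dimension at least $2r(k-n+1)$.
Therefore $\dim M\leqslant2rn=4r^3+2r^2$.
\end{proof}

We need the following theorem of Gabber~\cite{G}.
If $A$ is a filtered ring such that $\gr A$ is a commutative Noetherian $\mathbb Q$-algebra, and $M$ is a finitely generated $A$-module with a good filtration,
then the radical of the annihilator of $\gr M$ is closed under the Poisson bracket induced by commutators in~$A$.

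\begin{lemma}\label{Char}
For each member of the family, $a=(\alpha+\beta p)^r$, where $\alpha$ and~$\beta$ are functions of $(t,x,u)$ with $\alpha_u=\beta_x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Inf}, the support of the module $\gr M$ over $\gr A=K[k_t,k_x,k_u]$ contains a nonzero point with coordinates in the algebraic closure of~$K$.
At any point of the support, \eqref{PP} gives
$\big((k_x+pk_u)^r-ak_t\big)(\eta_0-p\xi_0)=0$ for some $(\xi_0,\eta_0)\ne0$ and all values of $u_1,\dots,u_{r-1}$.
Hence $(k_x+pk_u)^r=ak_t$, and $k_t\ne0$ at a nonzero point.
Consequently $a^{1/r}=\alpha+\beta p$.

Under a change of $x$ and~$u$, the function $F_q$ is divided by $(D_xX)^r$.
Thus the form $\omega=\alpha\,dx+\beta\,du$ on the planes $t=\mathrm{const}$ is intrinsic.
Choose coordinates in which $\beta=0$.
Then the support is the curve $k_u=0$, $ak_t=k_x^r$.
By Gabber's theorem the bracket $\{k_u,ak_t-k_x^r\}=a_uk_t$ vanishes on it.
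So $a_u=0$, i.e., $\omega$ is closed.
\end{proof}

We call coordinates \emph{adapted} to~$Q$ if $a$ depends on $(t,x)$ only.
Taking a primitive of~$\omega$ as~$x$, we can even achieve $a=1$.
Two adapted systems are related by $\tilde x=X(t,x)$, $\tilde u=U(t,x,u)$.
In adapted coordinates we put $Z=a\p_t-\p_x^r$.

\begin{lemma}\label{Deg}
There is a function $\deg\colon M\to\mathbb Z\cup\{-\infty\}$ such that, in any adapted coordinates, $\max(\deg\dot\xi,\deg\dot\eta)=0$ and, for $m,m'\in M$ and $0\ne c\in K$,
\begin{gather*}
\deg(m+m')\leqslant\max(\deg m,\deg m'),\qquad \deg cm=\deg m,\\
\deg m_x=\deg m+1,\qquad \deg m_u\leqslant\deg m,\qquad \deg Zm\leqslant\deg m+r-1.
\end{gather*}
\end{lemma}

\begin{proof}
By the chain rule, these properties are preserved by changes of adapted coordinates. So we take $a=1$; then $\p_x$, $\p_u$ and~$Z$ commute.
Let $\ord m$ be the least $n$ with $m\in M_n$, and $\ord0=-\infty$. Put
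\[
\|m\|=\lim_{n\to\infty}(\ord\p_x^nm-n),
\]
which is the limit of a nonincreasing sequence.
The function $\|\cdot\|$ has the first three of the displayed properties.
The kernel of~$k_x$ in $\gr M$ is supported at the origin and so is finite-dimensional.
Hence $\|m\|=\ord m$ when $\ord m$ is large, and $\|\cdot\|$ is not identically~$-\infty$.

For a monomial $W=\p_u^iZ^j$, of length $i+j$, put $\langle W,m\rangle=\|Wm\|-(r-1)j$.
Let $\delta_n$ be the maximum of $\langle W,\dot\xi\rangle$ and $\langle W,\dot\eta\rangle$ over the monomials of length at most~$n$.
Then $\delta_0$ is finite and $\delta_n\leqslant\delta_{n+1}\leqslant\delta_n+1$.
Since $k_u$ and $k_t-k_x^r$ are nilpotent on $\gr M$, there is an~$n_0$ such that
\begin{equation}\label{Nil}
\delta_{n+n_0}<\delta_n+n_0\quad\text{for all }n.
\end{equation}
By the Leibniz rule, $W(cm)$ is a $K$-combination of elements $\p_x^l\p_u^{i'}Z^{j'}m$ with $i'\leqslant i$, $j'\leqslant j$ and $l\leqslant(r-1)(j-j')$.
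Hence $\langle W,m\rangle\leqslant\delta_{n-1}+r-1$ if $m\in M_{r-1}$ and $W$ has length $n-1$.
The coefficients of $1$, $p$ and~$p^2$ in~\eqref{PP} show that $M_{r-1}$ contains
\[
Z\dot\eta,\qquad Z\dot\xi+r\p_x^{r-1}\dot\eta_u,\qquad r\p_x^{r-1}\dot\xi_u-\tbinom r2\p_x^{r-2}\dot\eta_{uu}.
\]
Apply~$W$ to these elements and put $\delta'=\max(\delta_{n-1},\delta_{n+1}-1)$.
We obtain $\langle WZ,\dot\eta\rangle\leqslant\delta'$ and $\langle W\p_u,\dot\xi\rangle\leqslant\delta'$.
Moreover, $\langle WZ,\dot\xi\rangle\leqslant\delta'$ if and only if $\langle W\p_u,\dot\eta\rangle\leqslant\delta'$.
For $n\geqslant2$ the first two inequalities cover all monomials of length~$n$ except $\p_u^n$ acting on~$\dot\eta$ and $Z^n$ acting on~$\dot\xi$.
The equivalence reduces these two to cases already covered. Thus
\[
\delta_n\leqslant\max(\delta_{n-1},\delta_{n+1}-1),\qquad n\geqslant2.
\]
If $\delta_n>\delta_{n-1}$ for some $n\geqslant2$, all later increments equal~1, contrary to~\eqref{Nil}.
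So $\delta_n=\delta_1$ for all $n\geqslant1$.
The function $\deg m=\sup_W\langle W,m\rangle-\delta_1$ is therefore less than~$+\infty$ and has all the required properties.
\end{proof}

We write $O(n)$ for an element of degree at most~$n$.
Elements of degree~$-\infty$ are called \emph{negligible}; they form a submodule.
If $m$ is not negligible, then $m,m_x,m_{xx},\dots$ have distinct degrees and are thus $K$-linearly independent modulo negligible elements.

For $a=1$, the terms of~\eqref{LE} of degree at least $r-1$ give
\begin{equation}\label{AE}
Z\vartheta=\p_x^{r-1}\big(rp\vartheta_u-ru_2\dot\xi-b\vartheta\big)+O(r-2).
\end{equation}
Here $b=f_{r-1}$ if $r\geqslant3$. If $r=2$, then $b=f_1+\xi$ and $u_2$ stands for~$f$.

\begin{lemma}\label{Vert}
Let $a=1$ and $\deg\dot\xi<0$.
Then $b$ is independent of $u_2,\dots,u_{r-1}$ and affine in~$p$, and a change of~$u$ makes $b_p=0$.
Whenever $b_p=0$, we have $b=b(t,x)$ and $\deg\dot\eta_u<0$.
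\end{lemma}

\begin{proof}
Now $\deg\dot\eta=0$, and \eqref{AE} becomes $Z\dot\eta=\p_x^{r-1}(rp\dot\eta_u-b\dot\eta)+O(r-2)$.
Differentiating with respect to~$u_j$, $j\geqslant2$, or twice with respect to~$p$, we get the first claim.
The change $\tilde u=U(t,x,u)$ adds $r(U_{xu}+pU_{uu})/U_u$ to~$b$, so $b_p$ can be removed.
If $b_p=0$, the coefficient of~$p$ gives $\deg\dot\eta_u<0$, and applying~$\p_u$ then gives $b_u=0$.
\end{proof}

\section{Reduction operators of rank one}\label{SecOne}

We first record two formulas, valid for any vector field~$v$.
They follow from
\begin{gather*}
v^1=\dot\eta_x+p(\dot\eta_u-\dot\xi_x)-p^2\dot\xi_u,\qquad
\p_{u_k}v^k=\vartheta_u-kD\dot\xi\quad(k\geqslant2),\\
\p_{u_2}\p_{u_{r-1}}v^r=-\tbinom{r+1}2\dot\xi_u\quad(r\geqslant3).
\end{gather*}
If $r\geqslant3$, $f_{2,r-1}=\gamma/p$ with $\gamma\in\{0,r\}$, and $f_{j,r-1}=0$ for $j\geqslant3$, then
\begin{equation}\label{F1}
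\p_{u_2}\p_{u_{r-1}}\ell\vartheta=\gamma\dot\eta_x/p^2+\big(\gamma-\tbinom{r+1}2\big)\dot\xi_u.
\end{equation}
If $r=2$ and $f$ is the sum of $B(t,x,u)p^2\ln|p|$ and a quadratic polynomial in~$p$, then
\begin{equation}\label{F2}
\text{the coefficient of $p^3\ln|p|$ in $\ell\vartheta$ equals }-B\dot\xi_u.
\end{equation}

\begin{definition}
The operator~$Q$ has \emph{rank one} if, in adapted coordinates, there are a vector field $V=\xi^*\p_x+\eta^*\p_u$ with characteristic $\vartheta^*\ne0$ and an element $\psi\in M$
such that $\vartheta-\vartheta^*\psi$ and $\psi_u$ are negligible.
\end{definition}

Then $\deg\psi=0$, and $V$ may be rescaled by a function of $(t,x)$.
We say that $Q$ has a \emph{standard form} if, after such a rescaling and a change of adapted coordinates, $Q=\p_t$ and the pair formed by $\vartheta^*$ and the equation $u_r=f$ is one of
\[
\vartheta^*=1,\ \ Lu=C(x);\qquad
\vartheta^*=p,\ \ u_2=C(x)p;\qquad
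\vartheta^*=p,\ \ S(u)=C(x).
\]

\begin{proposition}\label{RankOne}
Let $Q$ have rank one. Then $b-rD\vartheta^*/\vartheta^*$ depends on $(t,x)$ only.
The operator has a standard form, except possibly when $r=2$, $\xi^*\ne0$ and $\xi_u\ne0$.
In that case, if $u$ is a first integral of~$V$, then $\vartheta^*/p$ depends on $(t,x)$ only and $f_{xpp}=4a\xi_u$.
\end{proposition}

\begin{proof}
Substituting $\vartheta^*\psi$ into~\eqref{LE}, we find that $Z\psi-\sum_{k<r}c_k\p_x^k\psi$ is negligible, where
\begin{align*}
\vartheta^*c_k={}&\tbinom rkD^{r-k}\vartheta^*-\sum_{j=k}^{r-1}\tbinom jkf_jD^{j-k}\vartheta^*-\delta_{k1}a\xi\vartheta^*\\
&-\delta_{k0}\big(a\ch[Q,V]+(Qa+raD\xi)\vartheta^*\big).
\end{align*}
Differentiation with respect to $u_0,\dots,u_{r-1}$ shows that all the~$c_k$ depend on $(t,x)$ only.
The case $k=r-1$ is the first claim.

\emph{Case $\xi^*=0$.} Choose $u$ so that $V=\p_u$.
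Then $f_k$ for $k\geqslant2$, $f_1+a\xi$ and $f_0-a\theta_u+Qa+raD\xi$ depend on $(t,x)$ only.
The last two conditions give $f_{01}=-a\xi_u$ and $f_{01}=-(r+1)a\xi_u$, so $\xi_u=0$.
Hence $f=\sum_{k\geqslant1}f_k(t,x)u_k+f^0(t,x,u)$ with $f^0_{uu}=a\eta_{uu}$.
The coefficient of $pu_{r-1}$ in~\eqref{DE} gives $\eta_{uu}=0$.
Thus $f$ and~$\theta$ are affine in $u_0,\dots,u_{r-1}$.
A change of adapted coordinates that is affine in~$u$ maps $Q$ to~$\p_t$, and then $f_t=0$. This is the first standard form.

\emph{Case $\xi^*\ne0$.} Let $u$ be a first integral of~$V$, so that $\vartheta^*=c(t,x,u)p$.
If $r\geqslant3$, the first claim gives $f_{2,r-1}=r/p$ and $f_{j,r-1}=0$ for $j\geqslant3$.
Differentiating the formula for $\vartheta^*c_2$ with respect to~$u_{r-1}$, we get $\binom r2c=rc$. Hence $r\leqslant3$.

Let $r=3$.
Formula~\eqref{F1}, applied to the expression for~$\vartheta^*c_0$ and to~\eqref{DE}, gives $c_u=0$ and $\xi_u=\eta_x=0$.
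Rescale $V$ so that $c=1$.
Then $f=\frac32u_2^2/p+b^0(t,x)u_2+f^0(t,x,u,p)$, and the formula for~$c_1$ reads $b^0u_2+3f^0-pf^0_p=(c_1+a\xi)p$. Therefore
\[
f=\tfrac32u_2^2/p+E(t,x,u)p^3+C(t,x)p.
\]

Let $r=2$. The formula for~$c_1$ is an ordinary differential equation for~$f$ in~$p$, with the solution
\[
f=2(c_u/c)p^2\ln|p|+E(t,x,u)p^2+Cp,\qquad C=a\xi+c_1-2c_x/c.
\]
Formula~\eqref{F2}, applied to the expression for~$\vartheta^*c_0$, gives $c_u=0$, and we again take $c=1$.
We have $\ell p=f_x$ and $\ch[Q,V]=\eta_x-p\xi_x$.
The coefficients of $1$ and~$p^2$ in the formula for~$\vartheta^*c_0$ now give $\eta_x=0$ and $E_x=2a\xi_u$.
This proves the last claim. Assume from now on that $\xi_u=0$.

For both values of~$r$, a transformation $\tilde x=X(t,x)$, $\tilde u=U(t,u)$ maps $Q$ to~$\p_t$ and preserves the hypotheses.
In the new coordinates $f_t=0$, and the formula for~$c_0$ shows that $f_x/p$ depends on $(t,x)$ only.
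So $E=E(u)$ and $C=C(x)$.
The change $\tilde u=U(u)$, with $U''/U'=-E$ for $r=2$ and $S(U)=-E$ for $r=3$, removes~$E$.
\end{proof}

\begin{corollary}\label{Finish}
If $Q$ has a standard form and, in adapted coordinates, $F_q$ is a function of $t$, $x$ and $(q-\theta)/\vartheta^*$ only, then $\mathcal L$ is equivalent to one of the equations \eqref{I}--\eqref{III}.
\end{corollary}

\begin{proof}
A change of adapted coordinates preserves $(q-\theta)/\vartheta^*$ and multiplies $F_q$ by a function of $(t,x)$.
In the standard form $\theta=0$, so $F=f+\vartheta^*\Psi(t,x,q/\vartheta^*)$ for some function~$\Psi$.
It remains to solve the equation $u_r=F$ for~$q$.
\end{proof}

\section{Equations of order greater than two}\label{SecHigh}

\begin{proposition}\label{High}
If $r\geqslant3$, then $Q$ has rank one.
\end{proposition}

\begin{proof}
Take $a=1$. The right-hand side of~\eqref{LE} is independent of $u_2,\dots,u_{r-1}$.

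\emph{Case $\deg\dot\xi=0$.}
Differentiating~\eqref{AE} with respect to $u_j$, $j\geqslant2$, we get $f_{j,r-1}\vartheta+r\delta_{j2}\dot\xi=O(-1)$.
Hence $f_{2,r-1}\ne0$ and $\dot\eta=p_0\dot\xi+O(-1)$ with $p_0=p-r/f_{2,r-1}$.
In particular, $p_0$ depends on $(t,x,u)$ only.
Take a first integral of $\p_x+p_0\p_u$ as the new~$u$.
Then $\dot\eta=O(-1)$, $f_{2,r-1}=r/p$ and $f_{j,r-1}=0$ for $j\geqslant3$.
By~\eqref{F1}, $\dot\xi_u=\dot\eta_x=0$.
So $\dot\eta$ is negligible, and $Q$ has rank one with $V=\p_x$.

\emph{Case $\deg\dot\xi<0$.}
By Lemma~\ref{Vert} we may assume that $f_{r-1}=b(t,x)$ and $\deg\dot\eta_u<0$.
Formula~\eqref{F1}, applied to \eqref{LE} and~\eqref{DE}, gives $\dot\xi_u=0$ and $\xi_u=0$.
The coefficients of $pu_{r-1}$ in the same equations give $\dot\eta_{uu}=0$ and $\eta_{uu}=0$.
Put $\nu=\dot\xi$ and $\mu=\dot\eta_u$. The coefficient of~$u_{r-1}$ in~\eqref{LE} gives
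\[
r\mu_x=\tbinom r2\nu_{xx}+(b\nu)_x.
\]
If $\nu$ is negligible, so is~$\mu$, and $Q$ has rank one with $V=\p_u$.

Suppose that $\nu$ is not negligible, and put $n=\deg\nu+1$.
Then $\mu=\frac{r-1}2\nu_x+O(n-1)$ and $n=\deg\mu\leqslant-1$. We have
\[
v^k=\p_x^k\dot\eta+\sum_{j=1}^k\Big(\tbinom kj\p_x^{k-j}\mu-\tbinom k{j-1}\p_x^{k-j+1}\nu\Big)u_j,
\]
so $\deg v^k=k$ and $\p_{u_j}v^k=O(n+k-j)$.
The right-hand side of~\eqref{LE} is affine in $(u,p)$.
Its derivatives with respect to $u$ and~$p$ are $\mu_t+O(n+1)$ and $-\nu_t+O(n)$.
Differentiate~\eqref{LE} with respect to~$u_j$, $0\leqslant j<r$, and use $Z\mu=O(n+r-1)$ and $Z\nu=O(n+r-2)$. This gives
\begin{gather*}
\sum_kf_{jk}v^k=C_j+O(n+r-j-1),\qquad C_0=0,\qquad C_1=r\p_x^{r-1}\mu,\\
C_j=\tbinom rj\p_x^{r-j}\mu-\tbinom r{j-1}\p_x^{r-j+1}\nu\quad(j\geqslant2).
\end{gather*}
The degree of the left-hand side is the largest~$k$ with $f_{jk}\ne0$.
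Hence $f_{jk}=0$ for $j+k>n+r$, and $f_{0k}=0$ for $k\geqslant n+r$.

The element $C_{r-2}$ has degree exactly $n+2$: it equals $3\mu_{xx}$ for $r=3$ and $\frac1{12}r(r^2-1)\nu_{xxx}+O(n+1)$ for $r\geqslant4$.
So $n\geqslant-2$ and $f_{r-2,n+2}\ne0$.
The value $n=-2$ is impossible, since then $f_{0,r-2}=0$.
Thus $n=-1$, $G:=f_{1,r-2}\ne0$, and $f_{jk}=0$ for $j+k\geqslant r$.
Applying $\p_{u_1}\p_{u_{r-2}}$ to~\eqref{LE}, we now obtain
\[
(\mu+\nu_x)G+\nu G_x+\sum_kG_{u_k}v^k=0.
\]
The first term has degree~$-1$, because $\mu+\nu_x=\frac{r+1}2\nu_x+O(-2)$.
The second is $O(-2)$, and the sum either vanishes or has nonnegative degree.
This is a contradiction.
\end{proof}

\section{Fully nonlinear equations}\label{SecNonlin}

\begin{proposition}\label{Nonlin}
If $F_{qq}\ne0$, then $\mathcal L$ is equivalent to one of the equations \eqref{I}--\eqref{III}.
\end{proposition}

\begin{proof}
The hypersurfaces $q=\theta$ of the members of the family fill an open set.
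By Lemma~\ref{Char}, $s:=F_q^{1/r}$ therefore depends on $(t,x,u,p,q)$ only, and $s|_{q=\theta}=\alpha+\beta p$.
We have $s_q\ne0$. Differentiation with respect to the parameters gives the relations
\begin{equation}\label{Var}
s_q\vartheta=\dot\alpha+\dot\beta p,\qquad\dot\alpha_u=\dot\beta_x,
\end{equation}
where $\dot\alpha$ and $\dot\beta$ are $K$-combinations of $\dot\xi$ and~$\dot\eta$.
In adapted coordinates it follows that $\deg\dot\beta<0$.
Let $d\in\{1,2\}$ be the rank of the map $\varepsilon\mapsto(\xi,\eta)$ at a generic point $(t,x,u)$.

\emph{Case $d=1$.}
Both $\dot\xi$ and $\dot\eta$ are multiples of one element of degree zero, so $\dot\beta=0$.
This holds for each member in its adapted coordinates. Hence the kernel of~$\omega$ does not depend on~$\varepsilon$.
We can therefore take coordinates adapted to all members, and then $\omega=\sigma(t,x,\varepsilon)\,dx$.
Solve the equation $s=\sigma$ in the form $q=\Theta(t,x,u,p,\sigma)$.
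Then $\theta=\Theta$, $\vartheta=\Theta_\sigma\dot\sigma$ and $\dot\sigma_u=0$.
Thus every member has rank one, with $\vartheta^*=\Theta_\sigma$.

By Proposition~\ref{RankOne}, $b-rD\Theta_\sigma/\Theta_\sigma$ is independent of $u_0,\dots,u_{r-1}$.
This expression is the sum of $-r\sigma_x\Theta_{\sigma\sigma}/\Theta_\sigma$ and a fixed function of $t,x,u_0,\dots,u_{r-1},\sigma$.
The values of $\sigma$ and $\sigma_x$ vary independently with~$\varepsilon$, since $\dot\sigma$ and $\dot\sigma_x$ satisfy no relation.
Hence $\Theta_{\sigma\sigma}/\Theta_\sigma$ depends on $(t,x,\sigma)$ only.
With $\theta$ and $\vartheta^*$ taken for one fixed member, this means that
\[
\Theta=\theta+\chi(t,x,\sigma)\vartheta^*,\qquad\chi_\sigma\ne0.
\]
So $s$ is a function of $t$, $x$ and $(q-\theta)/\vartheta^*$, and the fields~$V$ of different members differ by factors depending on $(t,x)$.

Corollary~\ref{Finish} applies once the exceptional case of Proposition~\ref{RankOne} is excluded.
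In that case we may take $\vartheta^*=p$.
Then the functions~$\theta$ of different members differ by $p$ times a function of $(t,x)$, and so do the functions~$f$.
Hence $f_{xpp}$ and $\xi_u$ are independent of~$\varepsilon$, whereas $a=\sigma^2$ is not.
The identity $f_{xpp}=4a\xi_u$ forces $\xi_u=0$, as required.

\emph{Case $d=2$.}
Taking $\vartheta=1$ and $\vartheta=p$ in the first equation of~\eqref{Var}, we see that $s_q$ is constant on each line $q=\theta$ in the $(p,q)$-plane.
These lines form an open set, so $s_q=\kappa(t,x,u)$ and $s$ is affine in $(p,q)$.
In coordinates with $a=1$ we have
\[
s=1+\kappa(q-\theta),\qquad \dot\alpha=\kappa\dot\eta,\qquad \dot\beta=-\kappa\dot\xi.
\]
In particular, $\deg\dot\xi<0$. We claim that $\dot\xi$ is negligible.
Granting this, $(\kappa\dot\eta)_u$ is negligible by~\eqref{Var}.
Then $Q$ has rank one with $V=\kappa^{-1}\p_u$, and Proposition~\ref{RankOne} and Corollary~\ref{Finish} complete the proof.

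For $r\geqslant3$ the claim follows from Proposition~\ref{High}. Let $r=2$.
By Lemma~\ref{Vert}, $f$ is quadratic in~$p$ in adapted coordinates.
The class of equations $u_2=f$ with $f$ cubic in~$p$ is invariant under point transformations.
Vanishing of the cubic coefficient means that the lines $x=\mathrm{const}$ are integral curves.
Thus, for every member and in any coordinates, $f$ is cubic in~$p$ and the leaves of~$\omega$ are integral curves of $u_2=f$.

Write $s=\kappa(q-\theta^0)$ and straighten to~$\p_t$ the vector field with invariant surface condition $q=\theta^0$.
In the new coordinates, with a new~$\kappa$,
\[
s=\kappa q,\qquad F=F^0(t,x,u,p)+\tfrac13\kappa^2q^3,\qquad\omega=\kappa(\eta\,dx-\xi\,du),
\]
and $F^0$ is cubic in~$p$.
Put $z=\eta/\xi$ and $Y=\p_x+z\p_u$. Below, $F^0$ and its derivatives are evaluated at $p=z$.
The condition on the leaves and the closedness of~$\omega$ read
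\[
Yz=F^0,\qquad Y\ln|\kappa\xi|=-z_u.
\]
All terms of~\eqref{DE} are polynomials in~$p$, and $\theta=\xi(z-p)$. Modulo $(z-p)^2$ we find
\[
D\theta=\Gamma\theta,\qquad\Gamma:=F^0_p-Y\ln|\kappa|-2z_u,\qquad
\ell\theta=(Y\Gamma+\Gamma^2-F^0_p\Gamma-F^0_u)\theta.
\]
At $p=z$, equation~\eqref{DE} gives $F^0_t=0$.
Since $z$ ranges over an interval as $\varepsilon$ varies, $F^0_t$ vanishes identically.
Hence $Y\Gamma+\Gamma^2-F^0_p\Gamma-F^0_u=0$.
Using $Yz_u=F^0_u+F^0_pz_u-z_u^2$, we bring this to the form
\[
6z_u^2+R^1(t,x,u,z)z_u+R^0(t,x,u,z)=0,
\]
where $R^0$ and $R^1$ do not depend on~$\varepsilon$.
The discriminant either vanishes identically or is nonzero at a generic point.
In both cases $z_u$, and then also $z_x=F^0-zz_u$, are fixed analytic functions of $(t,x,u,z)$.
Therefore $\dot z_x,\dot z_u\in K\dot z$, and so $\dot z$ is negligible.
Finally, $\omega(v)=-\kappa\xi^2\dot z$, and $\omega(v)$ is the component~$\dot\xi$ in coordinates with $a=1$. This proves the claim.
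\end{proof}

\section{Quasi-linear equations}\label{SecQuasi}

Let $F_{qq}=0$. Then $\omega$ is the same for all members, and we can make $F_q=1$.
For $r\geqslant3$, statement~3 of Theorem~\ref{Main} follows from Propositions~\ref{High} and~\ref{RankOne} and Corollary~\ref{Finish}.
Only the second order remains.

\begin{proposition}\label{Quasi}
If $r=2$ and $F_q=1$, then $\mathcal L$ is equivalent to an equation \eqref{I} or~\eqref{IV}.
\end{proposition}

\begin{proof}
\emph{Step 1: $f$ is quadratic in~$p$.}
If $\deg\dot\xi<0$, this follows from Lemma~\ref{Vert}.
Suppose that $\deg\dot\xi=0$ and $f_{ppp}\ne0$.
Differentiating~\eqref{AE} three times with respect to~$p$ gives $f_{pppp}\vartheta-f_{ppp}\dot\xi=O(-1)$.
As in the proof of Proposition~\ref{High}, a change of~$u$ then makes $\dot\eta=O(-1)$, and so $pf_{pppp}+f_{ppp}=0$.
Thus $f$ is the sum of $Bp^2\ln|p|$, with $B\ne0$, and a quadratic polynomial.
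By~\eqref{F2}, $\dot\xi_u=0$.
Now \eqref{AE} becomes $pZ\dot\xi=(2f-pb)\dot\xi_x+O(0)$, so $(2f-pb)/p$ is independent of~$p$.
But the coefficient of~$p^2$ in $2f-pb$ is~$-B$, a contradiction.

A change of~$u$ removes the term with~$p^2$ and brings $\mathcal L$ to the form
\[
u_t=u_{xx}+g(t,x,u)u_x+h(t,x,u).
\]
Here $b=-g$, and \eqref{DE} splits into the system
\begin{align}
&\xi_{uu}=0,\qquad\eta_{uu}=2\xi_{xu}-2(\xi+g)\xi_u,\label{N2}\\
&\xi_t=\xi_{xx}-2\eta_{xu}-(2\xi+g)\xi_x+(2\eta-3h)\xi_u-Qg,\label{N1}\\
&\eta_t=\eta_{xx}+g\eta_x-2(\eta-h)\xi_x-h\eta_u+Qh.\label{N0}
\end{align}

\emph{Step 2: $g_{uu}=0$, and $g_u=0$ if $\xi_u=0$ for all members.}
If $\deg\dot\xi<0$, then $g_u=0$ by Lemma~\ref{Vert}. Let $\deg\dot\xi=0$.
Linearizing~\eqref{N2}, we find $\dot\xi_{uu}=0$, $\deg\dot\xi_u<0$ and $\dot\eta_{uuu}\in K\dot\xi_u$.
Linearizing~\eqref{N1}, we find
\[
Z\dot\xi+2\dot\eta_{xu}+(2\xi+g)\dot\xi_x=O(0).
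\]
Applying~$\p_u^2$ gives $g_{uu}\dot\xi_x=O(0)$, so $g_{uu}=0$.
If $\xi_u=0$ for all members, then $\dot\xi_u=\dot\eta_{uu}=0$, and applying~$\p_u$ gives $g_u=0$.

\emph{Step 3: the case $\xi_u\ne0$.}
By~\eqref{N2}, $\eta$ is cubic in~$u$ with leading coefficient $-\frac13\xi_u(\xi_u+g_u)$.
By~\eqref{N1}, $h$ is then at most cubic in~$u$, and
\begin{equation}\label{Root}
(2\xi_u-g_u)(\xi_u+g_u)=-\tfrac32h_{uuu}.
\end{equation}
Hence $\xi_u$ does not depend on~$\varepsilon$.
For $\nu=\dot\xi$ we get $\nu_u=0$ and $\dot\eta_{uu}=-2\xi_u\nu$.
Linearizing~\eqref{N1} and applying~$\p_u$, we obtain
\[
(2\xi_u-g_u)(\nu_x+\dot\eta_u)\in K\nu.
\]
Suppose that $2\xi_u\ne g_u$. Then $\deg\nu+1=\deg\dot\eta_u\leqslant0$.
Lemma~\ref{Vert} gives $g_u=0$ and $\deg\dot\eta_u<0$, so $\deg\nu\leqslant-2$.
The linearization of~\eqref{N0} is
\[
Z\dot\eta=g\dot\eta_x-2(\eta-h)\nu_x-h\dot\eta_u+(h_u-2\xi_x)\dot\eta+h_x\nu.
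\]
After applying~$\p_u^2$, all terms except $h_{uuu}\dot\eta$ have negative degree.
Thus $h_{uuu}=0$, which contradicts~\eqref{Root}.

Therefore $g_u=2\xi_u\ne0$, and an affine change of~$u$ makes $g=2u$.
Then $\xi=u+\xi^0$ and $\eta=-u^3-\xi^0u^2+\eta^1u+\eta^0$, with $\xi^0$, $\eta^1$, $\eta^0$ depending on $(t,x)$.
Equation~\eqref{N1} becomes $3h=\xi^0_{xx}-\xi^0_t-2\xi^0\xi^0_x-2\eta^1_x$.
Hence $h=h(t,x)$, and we have arrived at~\eqref{IV}.

\emph{Step 4: the case where $\xi_u=0$ for all members.}
Here $g=g(t,x)$ and $\eta_{uu}=0$.
If $h_{uu}=0$, a transformation affine in~$u$ maps $Q$ to~$\p_t$. Then $f$ is affine and $f_t=0$, which gives an equation~\eqref{I}.

Let $h_{uu}\ne0$, and put $\nu=\dot\xi$ and $\mu=\dot\eta_u$.
The linearization of~\eqref{N1} is $Z\nu+2\mu_x+((2\xi+g)\nu)_x=0$, whence $\deg\mu\leqslant\deg\nu$.
If $\nu$ is negligible, then $Q$ has rank one with $V=\p_u$, and Proposition~\ref{RankOne} and Corollary~\ref{Finish} again give~\eqref{I}.

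Suppose that $\nu$ is not negligible. Applying $\p_u^2$ to~\eqref{N0}, we get
\begin{equation}\label{Hess}
Qh_{uu}+(2\xi_x+\eta_u)h_{uu}=0.
\end{equation}
Its linearization shows that $k\dot\eta+2\nu_x=O(\deg\nu)$, where $k=h_{uuu}/h_{uu}$.
Hence $k\ne0$ and $\deg\dot\eta=\deg\nu+1$, and applying~$\p_u$ gives $k_u=0$.
After an affine change of~$u$ we thus have $h_{uu}=\pm e^u$, and still $g=g(t,x)$.
Now \eqref{Hess} gives $\eta=-2\xi_x$ for all members.
The $x$-derivative of~\eqref{N1} and the equation~\eqref{N0} at a fixed value of~$u$ become
\[
\xi_{xt}=\xi_{xxx}-(2\xi+g)\xi_{xx}+\cdots,\qquad \xi_{xt}=\xi_{xxx}+g\xi_{xx}+\cdots,
\]
where the dots stand for fixed functions of $(t,x,\xi,\xi_x)$.
So $(\xi+g)\xi_{xx}$ is such a function as well.
Since $\xi$ determines the operator, $\xi+g\ne0$ for a generic member.
Linearization gives $\nu_{xx}\in K\nu+K\nu_x$, so $\nu$ is negligible, a contradiction.
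\end{proof}

This completes the proof of Theorem~\ref{Main}.
A quasi-linear equation~\eqref{II} is linear and, as in Step~4, is equivalent to an equation~\eqref{I}. We therefore obtain the following.

\begin{corollary}
A quasi-linear evolution equation has a regular no-go case if and only if it is locally equivalent to a linear equation $u_t=A(t,x)Lu+B(t,x)$ with $L$ as in~\eqref{I},
to an equation $u_t=u_x\big(A(t,x)S(u)+B(t,x)\big)$, or to an equation~\eqref{IV}.
\end{corollary}

\begin{example}
The affine curve shortening flow $u_t=u_{xx}^{1/3}$ and the equations $u_t=\exp u_r$ belong to class~\eqref{I}.
The Schwarzian Korteweg--de Vries equation $u_t=u_xS(u)$ belongs to class~\eqref{III}.
By Proposition~\ref{Exist}, every solution of these equations is locally invariant under a regular reduction operator, wherever the equation is nondegenerate.
\end{example}

\begin{example}
For $u_t=(A(u)u_x)_x+B(u)u_x+C(u)$ with $A_u\ne0$, the form $\omega=|A|^{-1/2}dx$ is not closed.
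By Lemma~\ref{Char}, any family of regular reduction operators has at most 40 parameters.
This includes the linearizable equation $u_t=(u^{-2}u_x)_x$.

Next let $u_t=\pm u_r+G(t,x,u_0,\dots,u_{r-1})$, where $r\geqslant3$ and $G_{u_{r-1}}$ depends on $(t,x,u)$ only.
If there is a regular no-go case, the proofs of Propositions~\ref{High} and~\ref{RankOne} apply with $V=\p_u$ and without any change of~$u$.
They show that $f$ and~$\theta$ are affine, so the equation is linear.
Hence the bound $4r^3+2r^2$ holds for the Korteweg--de Vries, modified Korteweg--de Vries and Kuramoto--Sivashinsky equations,
and for all equations of the Burgers hierarchy of order greater than two.
\end{example}

\begin{thebibliography}{99}\small\itemsep=0ex
\bibitem{AH} Arrigo D.J. and Hickling F., On the determining equations for the nonclassical reductions of the heat and Burgers' equation, {\it J. Math. Anal. Appl.} {\bf 270} (2002), 582--589.
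\bibitem{BC} Bluman G.W. and Cole J.D., The general similarity solution of the heat equation, {\it J. Math. Mech.} {\bf 18} (1969), 1025--1042.
\bibitem{BKP} Boyko V.M., Kunzinger M. and Popovych R.O., Singular reduction modules of differential equations, arXiv:1201.3223.
\bibitem{CM} Clarkson P.A. and Mansfield E.L., Symmetry reductions and exact solutions of a class of nonlinear heat equations, {\it Physica D} {\bf 70} (1994), 250--288.
\bibitem{FSSP} Fushchych W.I., Shtelen W.M., Serov M.I. and Popovych R.O., $Q$-conditional symmetry of the linear heat equation, {\it Proc. Acad. Sci. Ukraine} (1992), no.~12, 28--33.
\bibitem{G} Gabber O., The integrability of the characteristic variety, {\it Amer. J. Math.} {\bf 103} (1981), 445--468.
\bibitem{GL} G\'erard R. and Levelt A.H.M., Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires, {\it Ann. Inst. Fourier} {\bf 23} (1973), 157--195.
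\bibitem{KP} Kunzinger M. and Popovych R.O., Singular reduction operators in two dimensions, {\it J. Phys. A} {\bf 41} (2008), 505201, arXiv:0808.3577.
\bibitem{M} Mansfield E.L., The nonclassical group analysis of the heat equation, {\it J. Math. Anal. Appl.} {\bf 231} (1999), 526--542.
\bibitem{MSS} Mikhailov A.V., Shabat A.B. and Sokolov V.V., The symmetry approach to classification of integrable equations, in {\it What is integrability?}, Springer, Berlin, 1991, 115--184.
\bibitem{O} Olver P.J., {\it Equivalence, invariants, and symmetry}, Cambridge University Press, Cambridge, 1995.
\bibitem{PP} Pocheketa O.A. and Popovych R.O., Reduction operators of Burgers equation, {\it J. Math. Anal. Appl.} {\bf 398} (2013), 270--277, arXiv:1208.0232.
\bibitem{P} Popovych R.O., Reduction operators of linear second-order parabolic equations, {\it J. Phys. A} {\bf 41} (2008), 185202, arXiv:0712.2764.
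\bibitem{S} Sokolov V.V., On the symmetries of evolution equations, {\it Russian Math. Surveys} {\bf 43} (1988), no.~5, 165--204.
\bibitem{Webb} Webb G.M., Lie symmetries of a coupled nonlinear Burgers-heat equation system, {\it J. Phys. A} {\bf 23} (1990), 3885--3894.
\bibitem{ZL} Zhdanov R.Z. and Lahno V.I., Conditional symmetry of a porous medium equation, {\it Physica D} {\bf 122} (1998), 178--186.
\bibitem{ZTP} Zhdanov R.Z., Tsyfra I.M. and Popovych R.O., A precise definition of reduction of partial differential equations, {\it J. Math. Anal. Appl.} {\bf 238} (1999), 101--123.
\end{thebibliography}

\end{document}
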